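\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title[The projected curvature of modified Riemannian extensions]
{The projected curvature of\\ modified Riemannian extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Calvi\~no-Louzao, Garc\'{\i}a-R\'{\i}o,
Gilkey, and V\'azquez-Lorenzo that paracomplex space forms are locally modified
Riemannian extensions of flat connections. The isometry is constructed directly,
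without the uniqueness theorem for space forms. The one curvature formula we use
also yields short proofs of their Einstein criterion and of their theorem on a
non-nilpotent Osserman metric of signature $(3,3)$.
\end{abstract}
\maketitle

\section{Introduction}

Patterson and Walker \cite{PW} attached to each torsion free connection on a
manifold $M$ a metric of neutral signature on $T^*M$. Calvi\~no-Louzao,
Garc\'{\i}a-R\'{\i}o, Gilkey, and V\'azquez-Lorenzo \cite{CGGV1} added a term
which is quadratic on the fibers. Their main theorem says that the resulting
metrics include, locally, all paracomplex space forms (cf. Theorem \ref{thm-PK}).
They also decided when such a metric is Einstein (cf. Theorem \ref{thm-E}) and
found an Osserman example whose Jacobi operators are generically neither nilpotent
nor diagonalizable (cf. Theorem \ref{thm-O}).

The proofs in \cite{CGGV1} start from the full curvature tensor. For the main
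theorem one checks that the model metric is a paracomplex space form; the passage
to an arbitrary space form then rests on the local uniqueness of such spaces
\cite{GM}. Dunajski and Mettler \cite{DM} and \v{C}ap and Mettler \cite{CM1,CM2}
later obtained the Einstein metrics from the normal Cartan connection of a
projective structure. This identifies the model locally with
$\mathrm{SL}(n+1,\RR)/\mathrm{GL}(n,\RR)$, after which uniqueness is still needed.
The Osserman example was generalized in \cite{CGGV2}. There the curvature is split
into a space form part, a Patterson--Walker part, and an interaction term; the
last is controlled by a scaling argument, and the multiplicities of the
eigenvalues are found by deforming the connection.

In this paper we compute only the projection of the Jacobi operator to the base,
which takes a few lines. For a paracomplex space form in suitable coordinates,
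this gives the second derivative of the metric along the fibers, and the main
theorem follows on integrating twice. Neither the curvature tensor of a space form
nor a uniqueness theorem is used. For a modified Riemannian extension the same
formula gives the characteristic polynomial of the Jacobi operator, and with it
both the Einstein and the Osserman conditions. We do not discuss the four
dimensional classification results of \cite{CGGV1}.

Several ideas are borrowed, although no result of the papers cited is assumed.
Reading the fiber dependence of a Walker metric from its curvature goes back to
Afifi's characterization of Riemannian extensions \cite{Af} (see also
\cite[Thm. 4.5]{De}). Our coordinates combine the affine coordinates on the leaves
of a Lagrangian foliation \cite{We} with the para-Kaehler analogue of the
normalization of Bochner \cite{Bo} and Calabi \cite{Ca} (see \cite{MS} for the
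para-Kaehler diastasis). The invariant subspaces in Lemma \ref{lem-J} were
introduced in \cite[Lemma 2.3]{CGGV2}, and Equation (\ref{eqn-G}) is a projective
change of connection, in keeping with \cite{DM}.

\section{Summary of results}

\subsection{Affine geometry}
Let $\nabla$ be a torsion free connection on an $n$ dimensional manifold $M$, with
curvature $R^\nabla(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. The
\emph{Jacobi operator} and the \emph{symmetric Ricci tensor} are given by
$$\JJ^\nabla(a)b:=R^\nabla(b,a)a,\qquad \rho^{\nabla,s}(a,a):=\Tr\JJ^\nabla(a)\,.$$
For the Levi-Civita connection $\nabla^g$ of a metric $g$ we write $R^g$, $\JJ^g$,
and $\rho^g$.

\subsection{The modified Riemannian extension}
Let $\pi:T^*M\to M$ be the projection. Coordinates $(x_i)$ on $M$ give coordinates
$(x_i,y_i)$ on $T^*M$, a covector being written $y=y_i\,dx_i$. Let
$\Gamma_{ij}{}^k$ be the Christoffel symbols of $\nabla$, let $\Phi$ be a symmetric
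$2$-tensor field on $M$, and let $c\in\RR$. Set
\begin{equation}\label{eqn-ext}
g_{\nabla,\Phi,c}:=2\,dx_i\circ dy_i+
\{c\,y_iy_j-2y_k\Gamma_{ij}{}^k+\Phi_{ij}\}\,dx_i\circ dx_j
\end{equation}
and $g_{\nabla,c}:=g_{\nabla,0,c}$. This does not depend on the coordinates, since
the velocity of a curve $(x(t),y(t))$ has squared length
$2(\nabla_ty)(\dot x)+c\,y(\dot x)^2+\Phi(\dot x,\dot x)$.

The following three results are Theorems 2.1--2.3 of \cite{CGGV1}.

\subsection{Einstein geometry}
The Einstein condition determines $\Phi$:

\begin{theorem}\label{thm-E}
Let $n\ge2$ and $c\ne0$. Then $g_{\nabla,\Phi,c}$ is Einstein exactly when
$\Phi=\frac4{c(n-1)}\rho^{\nabla,s}$.
\end{theorem}

\subsection{Para-Kaehler geometry}
We state the main theorem together with its converse, which is also established in
\cite{CGGV1}:

\begin{theorem}\label{thm-PK}
Every para-Kaehler manifold of constant para holomorphic sectional curvature
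$c\ne0$ is locally isometric to $(T^*M,g_{\nabla,c})$ for a flat connection
$\nabla$. Conversely, if $\nabla$ is flat, then $g_{\nabla,c}$ is para-Kaehler of
constant para holomorphic sectional curvature $c$.
\end{theorem}

\subsection{Osserman geometry}
A metric is \emph{Osserman} if the eigenvalues of $\JJ^g(v)$, for $g(v,v)=\pm1$,
depend only on the sign. It is \emph{spacelike} (resp. \emph{timelike})
\emph{Jordan Osserman} at a point if $\JJ^g(v)$ has the same Jordan normal form
for all unit spacelike (resp. timelike) vectors $v$ at that point.

\begin{theorem}\label{thm-O}
Let $\nabla$ be the connection on $\RR^3$ with $\Gamma_{11}{}^3=x_2$ and with all
other Christoffel symbols zero. The metric $g=g_{\nabla,1}$ of signature $(3,3)$
satisfies:
\begin{enumerate}
\item $g$ is Osserman: if $v$ is non-null, then $g(v,v)^{-1}\JJ^g(v)$ has
eigenvalues $\{0,1,\frac14,\frac14,\frac14,\frac14\}$.
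\item $\JJ^g(v)$ is neither nilpotent nor diagonalizable on the open dense set of
vectors with $g(v,v)\ne0$ and $dx_1(v)\ne0$.
\item There is no point at which $g$ is spacelike or timelike Jordan Osserman.
\end{enumerate}
\end{theorem}

\subsection{Notational conventions}
Repeated indices are summed, and
$\xi\circ\zeta=\frac12(\xi\otimes\zeta+\zeta\otimes\xi)$. In coordinates $(x,y)$
we write tangent vectors as
$$v=(a,\alpha)=a_i\partial_{x_i}+\alpha_i\partial_{y_i},\qquad w=(b,\beta),$$
and put $\alpha(b):=\alpha_ib_i$. Thus $\pi_*v=a$, where $\pi(x,y)=x$. We set
$\VV:=\ker\pi_*$ and abbreviate $(0,\eta)\in\VV$ to $\eta$. Vectors are extended
to \emph{constant} vector fields, that is, fields with constant coefficients, and
$\partial_v$ denotes the directional derivative.

\subsection{Outline of the paper}
Section \ref{sect-W} contains the curvature formula. Theorem \ref{thm-E} is proved
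in Section \ref{sect-M}. Theorem \ref{thm-PK} is proved in Section \ref{sect-P},
using only Section \ref{sect-W}. Theorem \ref{thm-O} is proved in Section
\ref{sect-S}.

\section{Walker geometry}\label{sect-W}

For any metric and for constant vector fields, the Koszul formula reads
\begin{equation}\label{eqn-K}
2g(\nabla^g_vw,u)=\partial_vg(w,u)+\partial_wg(v,u)-\partial_ug(v,w)\,.
\end{equation}
We apply it to a metric in \emph{Walker form}
\begin{equation}\label{eqn-W}
g=2\,dx_i\circ dy_i+B_{ij}(x,y)\,dx_i\circ dx_j,\qquad B_{ij}=B_{ji}\,.
\end{equation}
Here $g(v,w)=\alpha(b)+\beta(a)+B(a,b)$. In particular $g(v,\eta)=\eta(a)$ for
$\eta\in\VV$, and $\VV^\perp=\VV$. Define a symmetric $\RR^n$-valued bilinear form
$G$, depending on $(x,y)$, by
$$\eta(G(a,b))=-\tfrac12\partial_\eta B(a,b)\qquad\text{for all }\eta\in\VV\,.$$

\begin{lemma}\label{lem-W}
Let $v=(a,\alpha)$, $w=(b,\beta)$, and $\eta\in\VV$. Then
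$\pi_*\nabla^g_vw=G(a,b)$ and
\begin{gather}
\pi_*\JJ^g(v)w=\partial_wG(a,a)-\partial_vG(a,b)+G(b,G(a,a))-G(a,G(a,b)),
\label{eqn-proj}\\
\pi_*\JJ^g(v)\eta=\partial_\eta G(a,a),\qquad
g(\JJ^g(v)\eta,\eta)=-\tfrac12\partial_\eta^2B(a,a)\,.\label{eqn-vert}
\end{gather}
\end{lemma}

\begin{proof}
Take $u=\eta$ in Equation (\ref{eqn-K}). The first two terms on the right vanish,
so $\pi_*\nabla^g_vw=G(a,b)$. By the Leibniz rule,
$\pi_*\nabla^g_vZ=\partial_v(\pi_*Z)+G(a,\pi_*Z)$ for every vector field $Z$.
Applying this to $\JJ^g(v)w=\nabla^g_w\nabla^g_vv-\nabla^g_v\nabla^g_vw$ gives
Equation (\ref{eqn-proj}). The case $b=0$ gives Equation (\ref{eqn-vert}).
\end{proof}

\section{Modified Riemannian extensions}\label{sect-M}

\subsection{The Jacobi operator}
Let $g=g_{\nabla,\Phi,c}$. Equation (\ref{eqn-ext}) gives
\begin{equation}\label{eqn-G}
G(a,b)=\Gamma(a,b)-\tfrac c2\{y(a)b+y(b)a\}\,.
\end{equation}
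Let $T$ be the tangent space of $T^*M$ at a point over $P\in M$, and let $v\in T$
satisfy $\varepsilon:=g(v,v)\ne0$. Then $a:=\pi_*v\ne0$. As $\JJ^\nabla(a)a=0$,
there is an induced operator $\bar\JJ^\nabla(a)$ on $T_PM/\RR a$. Set
$$K(v):=\bar\JJ^\nabla(a)+\tfrac c4\{\varepsilon-\Phi(a,a)\}\id,\qquad
\UU:=\VV\oplus\RR v\,.$$
Then $\UU^\perp=\VV\cap v^\perp$, and $\pi_*$ identifies $T/\UU$ with
$T_PM/\RR a$.

\begin{lemma}\label{lem-J}
The operator $\JJ^g(v)$ preserves the flag $\UU^\perp\subset\UU\subset T$. It acts
as $K(v)$ on $T/\UU$, as the transpose of $K(v)$ on $\UU^\perp\cong(T/\UU)^*$, and
with eigenvalues $\{0,c\varepsilon\}$ on $\UU/\UU^\perp$. Consequently
\begin{equation}\label{eqn-char}
\det(\lambda-\JJ^g(v))=\lambda(\lambda-c\varepsilon)\{\det(\lambda-K(v))\}^2\,.
\end{equation}
\end{lemma}

\begin{proof}
Use normal coordinates at $P$, so that $\Gamma(P)=0$, and put
$f:=-\frac c2y(a)$. By Equation (\ref{eqn-G}),
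$$G(a,a)=\Gamma(a,a)+2fa,\qquad G(a,b)\equiv\Gamma(a,b)+fb\pmod{\RR a}\,.$$
Hence, over $P$ and modulo $\RR a$, Equation (\ref{eqn-proj}) becomes
\begin{align*}
\pi_*\JJ^g(v)w
&\equiv\partial_b\Gamma(a,a)-\partial_a\Gamma(a,b)-(\partial_vf)b+2f^2b-f^2b\\
&=\JJ^\nabla(a)b+\tfrac c4\{2\alpha(a)+c\,y(a)^2\}b\,.
\end{align*}
The expression in braces is $\varepsilon-\Phi(a,a)$. Thus $\JJ^g(v)$ preserves
$\UU$ and induces $K(v)$ on $T/\UU$. Being self-adjoint, it preserves $\UU^\perp$
and acts there by the transpose.

The plane $\UU/\UU^\perp$ is spanned by $v$ and by any $\eta\in\VV$ with
$\eta(a)=1$. We have $\JJ^g(v)v=0$. The vector $\JJ^g(v)\eta$ is orthogonal to
$v$, and it projects to $\partial_\eta G(a,a)=-ca$. The vector
$c\varepsilon\eta-cv$ has the same two properties, so the two agree modulo
$\VV\cap v^\perp$. This gives the eigenvalues $0$ and $c\varepsilon$.
\end{proof}

\subsection{The proof of Theorem \ref{thm-E}}
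By Lemma \ref{lem-J}, $\rho^g(v,v)=c\varepsilon+2\Tr K(v)$ for non-null $v$. Such
vectors are dense and $\Tr\bar\JJ^\nabla(a)=\rho^{\nabla,s}(a,a)$, so
$$\rho^g=\tfrac{c(n+1)}2\,g+
\pi^*\big\{2\rho^{\nabla,s}-\tfrac{c(n-1)}2\Phi\big\}\,.$$
The last term has $\VV$ in its kernel. It is therefore a multiple of $g$ if and
only if it is zero.\qed

\section{Para-Kaehler manifolds}\label{sect-P}

A \emph{para-Kaehler} structure on a pseudo-Riemannian manifold $(N,g)$ is a
splitting $TN=\DD_+\oplus\DD_-$ into parallel null distributions; the paracomplex
structure is $J=\pm\id$ on $\DD_\pm$. The non-degenerate $J$-invariant planes are
those spanned by vectors $v\in\DD_+$ and $\eta\in\DD_-$ with $g(v,\eta)\ne0$. The
\emph{para holomorphic sectional curvature} is the constant $c$ if all these
planes have sectional curvature $c$. By continuity, this means that
\begin{equation}\label{eqn-c}
g(\JJ^g(v)\eta,\eta)=-c\,g(v,\eta)^2\qquad
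\text{for all }v\in\DD_+\text{ and }\eta\in\DD_-\,.
\end{equation}

Parallel distributions are integrable. Thus, by the Frobenius theorem, any point
is the center of coordinates $(x,z)$ with $\DD_+=\Span\{\partial_{x_i}\}$ and
$\DD_-=\Span\{\partial_{z_i}\}$. In these coordinates
$g=2h_{ij}\,dx_i\circ dz_j$ with $h$ invertible. For any metric of this form,
Equation (\ref{eqn-K}) gives
$$g(\nabla^g_{\partial_{x_j}}\partial_{x_k},\partial_{x_i})=0,\qquad
2g(\nabla^g_{\partial_{z_j}}\partial_{x_k},\partial_{x_i})
=\partial_{x_k}h_{ij}-\partial_{x_i}h_{kj},$$
and similarly with the roles of $x$ and $z$ exchanged. As
$\DD_\pm^\perp=\DD_\pm$, the two coordinate distributions are parallel if and only
if
\begin{equation}\label{eqn-h}
\partial_{x_k}h_{ij}=\partial_{x_i}h_{kj}\qquad\text{and}\qquad
\partial_{z_k}h_{ij}=\partial_{z_j}h_{ik}\,.
\end{equation}

\subsection{The proof of Theorem \ref{thm-PK}}\label{sect-main}
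By the first identity in (\ref{eqn-h}), the independent $1$-forms
$h_{ij}(x,0)\,dx_i$ are closed. Taking their primitives as new coordinates $x_j$,
we may assume that $h_{ij}(x,0)=\delta_{ij}$. By the second identity, there are
functions $y_i(x,z)$ with $\partial y_i/\partial z_j=h_{ij}$ and $y_i(x,0)=0$.
Then $(x,y)$ are local coordinates in which $\VV=\DD_-$ and
\begin{equation}\label{eqn-y}
g=2\,dx_i\circ dy_i-2\,\frac{\partial y_i}{\partial x_j}(x,z)\,dx_i\circ dx_j\,.
\end{equation}
This is a Walker form (\ref{eqn-W}). For every $x$ we have
$y_i=z_i+O(|z|^2)$, so $\partial y_i/\partial x_j=O(|z|^2)$. Thus $B$ and its
first derivatives vanish along $y=0$.

Every $a$ is the projection of some $v\in\DD_+$. So, by Equation (\ref{eqn-vert}),
condition (\ref{eqn-c}) is equivalent to
\begin{equation}\label{eqn-hess}
\partial_\eta^2B(a,a)=2c\,\eta(a)^2\qquad\text{for all }a\text{ and }\eta\,.
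\end{equation}
Integrating twice along the segment $t\mapsto(x,ty)$ gives $B(a,a)=c\,y(a)^2$.
Hence
\begin{equation}\label{eqn-model}
g=2\,dx_i\circ dy_i+c\,y_iy_j\,dx_i\circ dx_j,
\end{equation}
which is $g_{\nabla,c}$ for the standard flat connection on $\RR^n$.

Conversely, let $\nabla$ be flat. In affine coordinates centered at any given
point, $g_{\nabla,c}$ has the form (\ref{eqn-model}). Near the fiber $x=0$,
introduce coordinates $(x,z)$ by
$$y_i=\frac{z_i}{1+\frac c2x_kz_k},\qquad\text{so that}\qquad
\frac{\partial y_i}{\partial x_j}=-\frac c2\,y_iy_j\,.$$
Then $g_{\nabla,c}=2h_{ij}\,dx_i\circ dz_j$ with
$h_{ij}=\partial y_i/\partial z_j$, and (\ref{eqn-h}) holds because
$\partial y_i/\partial x_j$ is symmetric. Thus the null distributions $\DD_-=\VV$
and $\DD_+=\{(a,-\frac c2y(a)y)\}$, which do not depend on the affine chart, are
parallel. Since $B(a,a)=c\,y(a)^2$ satisfies (\ref{eqn-hess}), the para
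holomorphic sectional curvature is $c$.\qed

\subsection{The Jacobi operator of the model}
We shall need the following familiar fact, which is now immediate.

\begin{lemma}\label{lem-flat}
If $\nabla$ is flat, $c\ne0$, and $g=g_{\nabla,c}$, then $\JJ^g(v)$ is
diagonalizable for every non-null $v$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-J}, $\JJ^g(v)$ has eigenvalues $0$ and $c\varepsilon$, and it
equals $\frac14c\varepsilon\id$ on the $n-1$ dimensional space
$\DD_-\cap v^\perp$. The construction in Section \ref{sect-main} can be carried
out with $\DD_+$ and $\DD_-$ exchanged, so the same holds on $\DD_+\cap v^\perp$.
This provides $2n$ independent eigenvectors.
\end{proof}

\section{Six dimensional geometry}\label{sect-S}

Let $\nabla$ and $g$ be as in Theorem \ref{thm-O}, and let $\{e_1,e_2,e_3\}$ be
the standard basis of $\RR^3$. Then $\Gamma(a,b)=x_2a_1b_1e_3$. As
$\Gamma(e_3,\cdot)=0$, the terms of the curvature which are quadratic in $\Gamma$
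vanish, and
\begin{equation}\label{eqn-ex}
\JJ^\nabla(a)b=a_1(a_1b_2-a_2b_1)e_3\,.
\end{equation}

\subsection{The proof of Theorem \ref{thm-O}}
By Equation (\ref{eqn-ex}), $\JJ^\nabla(a)^2=0$. Equation (\ref{eqn-char})
therefore reads
$$\det(\lambda-\JJ^g(v))=
\lambda(\lambda-\varepsilon)(\lambda-\tfrac14\varepsilon)^4\,.$$
This proves Assertion (1) and shows that $\JJ^g(v)$ is not nilpotent when
$\varepsilon\ne0$. If also $a_1\ne0$, then
$\JJ^\nabla(a)e_2=a_1^2e_3\notin\RR a$. Hence $K(v)$ is a scalar plus a non-zero
nilpotent operator and is not diagonalizable. Since $K(v)$ is induced by
$\JJ^g(v)$ on a quotient, Assertion (2) follows.

At any point $Q$, every $a\ne0$ is the projection of unit vectors of both signs,
because $g(v+\eta,v+\eta)=g(v,v)+2\eta(a)$. Those with $a=e_1$ have
non-diagonalizable Jacobi operators. To prove Assertion (3) it suffices to show
that those with $a=e_3$ have diagonalizable Jacobi operators.

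We freeze the Christoffel symbol at $Q$. Let $t:=x_2(Q)$, and let $\nabla^0$ be
the connection with $\Gamma^0(a,b)=t\,a_1b_1e_3$. It is flat, since $\Gamma^0$ is
constant and $\Gamma^0(e_3,\cdot)=0$. Put $g_0:=g_{\nabla^0,1}$, so that
$$g-g_0=-2(x_2-t)\,y_3\,dx_1\circ dx_1\,.$$
Let $\EE:=\VV\oplus\RR\partial_{x_3}$. The metrics agree at the points of the
hypersurface $\Sigma:=\{x_2=t\}$, to which $\EE$ is tangent. Moreover,
$g(u,\cdot)=g_0(u,\cdot)$ everywhere for $u\in\EE$. Let $v$ be a constant field
with $\pi_*v=e_3$. Equation (\ref{eqn-K}) has two consequences:
\begin{enumerate}
\item[(i)] The symmetric tensor $C:=\nabla^g-\nabla^{g_0}$ satisfies
$C(\EE,\cdot)=0$ on $\Sigma$. Indeed, when the direction of differentiation lies
in $\EE$, each term on the right of (\ref{eqn-K}) is the same for both metrics on
$\Sigma$.
\item[(ii)] The field $X:=\nabla^{g_0}_vv$ lies in $\EE$ and equals $\nabla^g_vv$
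everywhere. Indeed, $\pi_*X=-y_3e_3$ by Lemma \ref{lem-W} and Equation
(\ref{eqn-G}). For $w=v$ the right side of (\ref{eqn-K}) involves only
$g(v,\cdot)$, so $g(\nabla^g_vv,\cdot)=g_0(X,\cdot)=g(X,\cdot)$.
\end{enumerate}
Now $\JJ^g(v)w=\nabla^g_wX-\nabla^g_v\nabla^g_vw$ for constant $w$. At $Q$,
neither term changes when $g$ is replaced by $g_0$: the first because $C(w,X)=0$,
and the second because $v$ is tangent to $\Sigma$ and $C(v,\cdot)=0$ along
$\Sigma$. Thus $\JJ^g(v)=\JJ^{g_0}(v)$ at $Q$. By Lemma \ref{lem-flat}, this
operator is diagonalizable when $v$ is non-null at $Q$.\qed

\begin{remark}\rm
Equation (\ref{eqn-char}) shows more generally that $g_{\nabla,\Phi,c}$ is
Osserman if and only if $\bar\JJ^\nabla(a)-\frac c4\Phi(a,a)\id$ is nilpotent for
every $a\ne0$. Sufficiency is clear, and for $\Phi=0$ and $c=1$ it is
\cite[Thm. 1.2]{CGGV2}. For necessity, let $\mu$ be an eigenvalue of this
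operator. For each $s\ne0$, a unit spacelike vector over $sa$ has the Jacobi
eigenvalue $\frac c4+s^2\mu$. These numbers form a finite set only if $\mu=0$.
\end{remark}

\end{document}
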